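\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ind}{\mathbf{1}}

\title{Discrete minimax estimation with one partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short, self-contained proof of the $L_1$ minimax rates of
  Devroye and Reddad for non-increasing and for non-increasing convex
  densities on $\{1, \dots, k\}$. One fixed partition yields the upper
  and the lower bound, for both classes and for all $k$. The same
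  argument proves their conjecture on $\ell$-monotone densities.
\end{abstract}

\noindent\textbf{MSC:} 62G07, 62C20.\\
\textbf{Keywords:} density estimation, minimax theory, discrete
distribution, shape constraint, projection estimator.

\tableofcontents

\section{Introduction}

In \emph{density estimation}, one tries to recover an unknown density
from $n$ independent observations. Often all that is known in advance
is a \emph{shape constraint}, such as monotonicity or convexity. The
difficulty of the problem is then measured by the \emph{minimax risk},
the least expected error that can be guaranteed over all densities of
that shape. For densities on $\{1, \dots, k\}$, one would like to know
this risk as a function of $n$ and $k$ together.

The subject goes back to Grenander~\cite{grenander}.
Birg\'e~\cite{birge-order, birge-risk} found the $L_1$ minimax risk,
up to a constant factor, for bounded non-increasing densities on an
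interval. For continuous convex and multiply monotone densities, see
Gao and Wellner~\cite{gao-wellner} and Baraud, Halconruy, and
Maillard~\cite{baraud}; for discrete shape constraints, see Jankowski
and Wellner~\cite{jank} and Giguelay~\cite{giguelay}. Devroye and
Reddad~\cite{dr} determined the rates for non-increasing and for
non-increasing convex densities on $\{1, \dots, k\}$, for every $k$,
and conjectured the rate for $\ell$-monotone densities. Their upper
bounds come from binary and ternary trees adapted to the unknown
density, whose leaves are counted through recurrences. The trees are
converted into estimates by the minimum distance method and the
Vapnik-Chervonenkis inequality~\cite{comb-methods}. Their lower bounds
use four separate hypercubes of densities.

Birg\'e's estimate~\cite{birge-risk} is a \emph{histogram} whose bins
grow geometrically and do not depend on the data. Daskalakis,
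Diakonikolas, Servedio, Valiant, and Valiant~\cite{ddsvv} carried
these bins over to the discrete setting, and the upper bound for
non-increasing densities can already be deduced from their work.
Piecewise-polynomial estimates on data-dependent partitions were
developed by Chan, Diakonikolas, Servedio, and Sun~\cite{cdss} and by
Acharya, Diakonikolas, Li, and Schmidt~\cite{adls}. The former paper
treats continuous multiply monotone densities by appealing to results
from approximation theory.

In this note, we show that a version of Birg\'e's bins is enough to
prove both theorems of~\cite{dr} and the conjecture, in a single
elementary argument. There are two observations. First, up to a
polynomial, a non-increasing density is a mixture of steps, and a
convex one is a mixture of ramps. A step or a ramp is a polynomial on
every bin but one, so the bias of a binwise least squares fit can be
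read off from a single bin. Second, the hyperbola $1/(x + m)$ has room
for a bump on each of the same bins. It is nearly flat when $m \ge k$
and harmonic when $m = 1$, so one hypercube gives the lower bound for
every $k$.

The ingredients are classical. The mixture representation is due to
Williamson~\cite{williamson}, with a discrete form in Lef\`evre and
Loisel~\cite{lefevre}; projection estimates are due to
\v{C}encov~\cite{cencov}; and smooth bumps are the usual way to apply
Assouad's Lemma~\cite{assouad, tsybakov}. Hypercubes on geometrically
growing bins appear in~\cite{birge-order, dr}. Our contribution is the
way these are combined, and we prove everything that we use.

\section{Preliminaries and summary}

Let $k \ge 2$ and $[k] = \{1, \dots, k\}$. A \emph{density} is a
non-negative function on $[k]$ with sum $1$. The norms $\|\cdot\|_1$
and $\|\cdot\|_2$ are taken with respect to counting measure, and
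$\TV(f, g) = \|f - g\|_1/2$. As in~\cite{dr}, an \emph{estimate}
$\hat f_n$ is a possibly randomized function of independent samples
$X_1, \dots, X_n$ from $f$, with values in $\R^{[k]}$. The minimax
risk of a class $\sF$ of densities is
\[
  \sR_n(\sF) = \inf_{\hat f_n} \sup_{f \in \sF} \E\{\TV(\hat f_n, f)\} .
\]

Write $Df(x) = f(x) - f(x + 1)$. For an integer $\ell \ge 1$, the
class $\sF_{k, \ell}$ of \emph{$\ell$-monotone} densities consists of
those $f$ for which
\[
  D^j f(x) \ge 0 , \qquad \text{for $1 \le j \le \ell$ and $1 \le x \le k - j$.}
\]
Thus $\sF_k = \sF_{k, 1}$ is the class of non-increasing densities,
and $\sG_k = \sF_{k, 2}$ is the class of non-increasing convex
densities. For $\alpha \ge 2$, put $N = n^{1/(2\ell + 1)}$ and
\[
  \rho_{\ell, \alpha}(n, k) =
  \begin{cases}
    \sqrt{k/n} & \text{if $2 \le k < \alpha N$,} \\[2pt]
    \left( \dfrac{\log_\alpha (k/N)}{n} \right)^{\ell/(2\ell + 1)}
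      & \text{if $\alpha N \le k < \alpha^n N$,} \\[6pt]
    1 & \text{if $\alpha^n N \le k$.}
  \end{cases}
\]
The two main theorems of~\cite{dr} read as follows.

\begin{thm}[Devroye, Reddad~\cite{dr}]\label{thm:dr}
  There is a universal constant $C$ such that, for all $n \ge 9$ and
  $k \ge 2$,
  \[
    \frac{1}{C} \le \frac{\sR_n(\sF_k)}{\rho_{1, 2}(n, k)} \le C
    \qquad \text{and} \qquad
    \frac{1}{C} \le \frac{\sR_n(\sG_k)}{\rho_{2, 3}(n, k)} \le C .
  \]
\end{thm}

These are the cases $(\ell, \alpha) = (1, 2)$ and $(2, 3)$ of the next
statement, which was conjectured in~\cite{dr} and is the one we prove.

\begin{thm}\label{thm:main}
  For each $\ell \ge 1$ and $\alpha \ge 2$, there is a constant
  $C = C(\ell, \alpha)$ such that, for all $n \ge \alpha^2$ and
  $k \ge 2$,
  \[
    \frac{1}{C} \le \frac{\sR_n(\sF_{k, \ell})}{\rho_{\ell, \alpha}(n, k)} \le C .
  \]
\end{thm}

The proof has one real parameter $m \ge 1$. It will use about
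\[
  d = \sum_{x = 1}^k \frac{m}{x + m}
\]
bins, and show that $\sR_n(\sF_{k, \ell})$ lies between constant
multiples of the minimum and of the sum of $m^{-\ell}$ and
$\sqrt{d/n}$. The three ranges of $k$ only appear when these two terms
are balanced, which we do now. We write $A \asymp B$ if $A/B$ lies
between positive constants depending only on $\ell$ and $\alpha$.

\begin{lem}\label{lem:balance}
  Let $n \ge \alpha^2$, $\rho = \rho_{\ell, \alpha}(n, k)$, and
  $m = \rho^{-1/\ell}$. Then $m \ge 1$ and
  $\min\{1, \sqrt{d/n}\} \asymp \rho$.
\end{lem}
\begin{proof}
  Whenever $m \ge 1$, comparison with an integral gives
  \[
    \tfrac{1}{2} m \log(1 + k/m) \le d \le m \log (1 + k/m) .
  \]
  If $k < \alpha N$, then $k \le n$, so $m \ge 1$. Also
  $(k/m)^{2\ell} = k^{2\ell + 1}/n < \alpha^{2\ell + 1}$, so
  $k/m \le \alpha^2$ and $d \asymp k = n \rho^2$.

  If $k = \alpha^\lambda N$ with $1 \le \lambda < n$, then
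  $m^{2\ell + 1} = n/\lambda \ge 1$ and
  $k/m = \alpha^\lambda \lambda^{1/(2\ell + 1)}$. Hence
  $\alpha^\lambda \le 1 + k/m \le (1 + \lambda) \alpha^\lambda \le
  \alpha^{2\lambda}$, and $d \asymp m \lambda = n \rho^2$.

  If $k \ge \alpha^n N$, then $m = \rho = 1$ and
  $d \ge \frac{1}{2} \log 2^n \ge n/3$.
\end{proof}

\section{Multiply monotone densities}\label{sec:upper}

Here we prove the upper bound of Theorem~\ref{thm:main}. The lower
bound, which uses the same bins, is in Appendix~\ref{app:lower}.

\subsection{A fixed partition}

Fix $m \ge 1$, and define
\[
  a_1 = \tfrac{1}{2} , \qquad w_i = \lceil a_i/m \rceil , \qquad
  a_{i + 1} = a_i + 2 w_i .
\]
The real interval $J_i = [a_i, a_{i + 1}]$ has half-integer endpoints.
It contains $2 w_i$ integers, placed symmetrically about its midpoint
$a_i + w_i$. The \emph{bins} are the non-empty sets
$I_i = J_i \cap [k]$, and $I_i$ is \emph{full} if $|I_i| = 2 w_i$. Let
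$I_1, \dots, I_r$ be the full bins; there is at most one other bin,
$I_{r + 1}$. Since $I_1 = \{1, 2\}$ is full, $r \ge 1$.

\begin{lem}\label{lem:bins}
  The partition has the following properties.
  \begin{enumerate}
  \item[(a)] $m w_i \le t + m \le 4 m w_i$ for all $t \in J_i$.
  \item[(b)] $d/4 \le r \le 2d$.
  \item[(c)] $|I_{i + 1}| \le 3 |I_i|$ for $i \le r$.
  \item[(d)] If $|I_i| > 2$, then $|I_i| \le 4t/m$ for all $t \in I_i$.
  \end{enumerate}
\end{lem}
\begin{proof}
  We have $a_i \le m w_i \le a_i + m$, so
  $a_{i + 1} = a_i + 2 w_i \le 3 m w_i$. This gives (a), and also
  $w_{i + 1} \le 3 w_i$, which gives (c). By (a), each point of $I_i$
  contributes between $1/(4 w_i)$ and $1/w_i$ to $d$. Hence
  $r/2 \le d \le 2(r + 1) \le 4r$, which is (b). Finally, if
  $w_i \ge 2$, then $a_i/m > 1$ and $w_i \le 2 a_i/m$, which gives
  (d).
\end{proof}

\subsection{A projection estimator}

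Let $V$ be the space of functions on $[k]$ which agree on each bin
with a polynomial of degree at most $\ell$, and let $P$ be the
orthogonal projection onto $V$. Then $P$ acts on each bin separately,
and it changes nothing on a bin with at most two points. Our estimate
is
\[
  \hat f_n = P \mu_n , \qquad \text{where} \quad
  \mu_n(x) = \frac{1}{n} \sum_{u = 1}^n \ind\{X_u = x\} .
\]
In words, we fit a polynomial to the empirical frequencies on each bin
by least squares.

\begin{prop}\label{prop:bias}
  If $f \in \sF_{k, \ell}$, then $\|f - Pf\|_1 \le \ell! \, (4/m)^\ell$.
\end{prop}
\begin{proof}
  We may assume that $k > \ell$, since otherwise $f \in V$. Let
  \[
    h_t(x) = \binom{t - x + \ell - 1}{\ell - 1} \ind\{x \le t\} .
  \]
  This is the step $\ind\{x \le t\}$ for $\ell = 1$, and the ramp
  $(t + 1 - x)_+$ for $\ell = 2$. The discrete Taylor formula at $k$
  is
  \begin{equation}\label{eq:taylor}
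    f(x) = \sum_{j = 0}^{\ell - 1} \binom{k - x}{j} D^j f(k - j)
    + \sum_{t = 1}^{k - \ell} D^\ell f(t) \, h_t(x) .
  \end{equation}
  Indeed, the case $\ell = 1$ is a telescoping sum. To pass from
  $\ell$ to $\ell + 1$, substitute
  $D^\ell f(t) = D^\ell f(k - \ell) + \sum_{s = t}^{k - \ell - 1}
  D^{\ell + 1} f(s)$ and use
  $\sum_{t = x}^s \binom{t - x + \ell - 1}{\ell - 1} = \binom{s - x +
    \ell}{\ell}$.

  Every term of \eqref{eq:taylor} is non-negative, and
  $\|h_t\|_1 = \binom{t + \ell - 1}{\ell} \ge t^\ell/\ell!$. Summing
  over $x$,
  \begin{equation}\label{eq:mass}
    \sum_{t = 1}^{k - \ell} t^\ell D^\ell f(t) \le \ell! .
  \end{equation}

  Now let $I$ be the bin containing $t$. On every other bin, $h_t$ is
  a polynomial of degree less than $\ell$. So $h_t - P h_t$ vanishes
  outside $I$, and it vanishes everywhere if $|I| \le 2$. If
  $|I| > 2$, note that $0 \le h_t \le |I|^{\ell - 1}$ on $I$. The
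  Cauchy-Schwarz inequality and Lemma~\ref{lem:bins}(d) then give
  \[
    \|h_t - P h_t\|_1 \le |I|^{1/2} \|h_t - P h_t\|_2
    \le |I|^{1/2} \|h_t \ind_I\|_2 \le |I|^\ell \le (4t/m)^\ell .
  \]
  The first sum in \eqref{eq:taylor} belongs to $V$, so
  $\|f - Pf\|_1 \le \sum_t (4t/m)^\ell D^\ell f(t)$, and
  \eqref{eq:mass} finishes the proof.
\end{proof}

\begin{prop}\label{prop:variance}
  If $f$ is a non-increasing density, then
  $\E \|P \mu_n - P f\|_1 \le \sqrt{20 (\ell + 1) d/n}$.
\end{prop}
\begin{proof}
  Let $b_i$ be the maximum of $f$ on the bin $I_i$. The functions in
  $V$ supported on $I_i$ have an orthonormal basis with at most
  $\ell + 1$ elements. The coefficient of $P \mu_n - P f$ along such
  an element $e$ is $\frac{1}{n} \sum_u e(X_u) - \E\{e(X_1)\}$, whose
  second moment is at most $\frac{1}{n} \sum_x e(x)^2 f(x) \le b_i/n$.
  By the Cauchy-Schwarz inequality,
  \[
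    \E \sum_{x \in I_i} |P \mu_n(x) - P f(x)|
    \le \sqrt{\frac{(\ell + 1) |I_i| b_i}{n}} .
  \]
  We have $|I_1| b_1 \le 2$. For $i \ge 2$, monotonicity and
  Lemma~\ref{lem:bins}(c) give
  $|I_i| b_i \le 3 \sum_{x \in I_{i - 1}} f(x)$. Hence
  $\sum_i |I_i| b_i \le 5$. There are at most $r + 1 \le 4d$ bins, so
  the claim follows from the Cauchy-Schwarz inequality over the bins.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
  By Propositions~\ref{prop:bias} and~\ref{prop:variance}, for every
  $m \ge 1$,
  \[
    \sR_n(\sF_{k, \ell}) \le \frac{\ell! \, 4^\ell}{2} \, m^{-\ell}
    + \sqrt{\frac{5 (\ell + 1) d}{n}} .
  \]
  Also $\sR_n(\sF_{k, \ell}) \le 1$, by using any fixed density as the
  estimate. So the risk is at most a constant times
  $m^{-\ell} + \min\{1, \sqrt{d/n}\}$. Take $m$ as in
  Lemma~\ref{lem:balance}.
\end{proof}

\begin{rem}
  The estimate $\hat f_n$ may take negative values. Replacing it with
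  a nearest element of $\sF_{k, \ell}$ in $L_1$ gives a density of the
  right shape, and at most doubles the error.
\end{rem}

\section{Discussion}

Polynomials of degree $\ell$ were only used to make $P$ exact on
two-point bins, and degree $\max\{1, \ell - 1\}$ works equally well.
In particular, both rates of Theorem~\ref{thm:dr} are attained by
fitting a straight line on each bin. This estimate is explicit and
linear in the empirical frequencies, whereas the minimum distance
estimate in~\cite{dr} optimizes over a Yatracos class, which can be
exponentially large.

We have not tried to optimize the constants or their growth in $\ell$.
Our choice of $m$ depends on $n$, $k$, and $\ell$ but not on the data,
so it takes no advantage of an especially simple $f$. The greedy
tree-based estimator of~\cite{dr} might do so, and our argument does
not address the question, raised there, of its risk.

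\appendix
\section{Lower bounds}\label{app:lower}

We use the following form of Assouad's Lemma, with its usual proof.

\begin{lem}[Assouad~\cite{assouad}]\label{lem:assouad}
  Let $q, \psi_1, \dots, \psi_r$ be functions on $[k]$, where the
  $\psi_i$ have disjoint supports. Suppose that
  $f_\theta = q + \sum_i \theta_i \psi_i$ is a strictly positive
  density in $\sF$ for each $\theta \in \{-1, 1\}^r$, and that
  \[
    \chi^2(f_\theta, f_{\theta'})
    = \sum_x \frac{(f_\theta(x) - f_{\theta'}(x))^2}{f_{\theta'}(x)}
    \le \frac{1}{2n}
  \]
  whenever $\theta$ and $\theta'$ differ in one coordinate. Then
  $\sR_n(\sF) \ge \frac{1}{4} \sum_i \|\psi_i\|_1$.
\end{lem}
\begin{proof}
  Let $\theta$ and $\theta'$ differ only in coordinate $i$, and let
  $p$ and $p'$ be the corresponding densities of the sample on
  $[k]^n$. By the Cauchy-Schwarz inequality and independence,
  \[
    \|p - p'\|_1^2 \le \chi^2(p, p')
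    = (1 + \chi^2(f_\theta, f_{\theta'}))^n - 1 \le e^{1/2} - 1 < 1 ,
  \]
  so $\sum \min\{p, p'\} \ge 1/2$. Given an estimate $\hat f_n$, let
  $L_i(\theta)$ be the sum of $|\hat f_n - f_\theta|$ over the support
  of $\psi_i$. We always have
  $L_i(\theta) + L_i(\theta') \ge 2 \|\psi_i\|_1$, and therefore
  $\E_\theta L_i(\theta) + \E_{\theta'} L_i(\theta') \ge \|\psi_i\|_1$.
  Averaging over $\theta$ and summing over $i$, the average of
  $\E_\theta \|\hat f_n - f_\theta\|_1$ is at least
  $\frac{1}{2} \sum_i \|\psi_i\|_1$.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:main}}

Fix an odd, infinitely differentiable function
$\phi \colon \R \to [-1, 1]$ which vanishes outside $(-1, 1)$ and
equals $1$ on $[1/4, 3/4]$. For $m \ge 1$, set
\[
  M = \max_{0 \le j \le \ell} \sup |\phi^{(j)}| , \qquad
  \gamma = \frac{1}{2 \cdot 4^{\ell + 1} M} \le \frac{1}{32} , \qquad
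  \delta = \gamma \min\bigl\{m^{-\ell}, \sqrt{d/n}\bigr\} .
\]
We place a bump on the hyperbola above each full bin. For real
$t \ge 1/2$ and $1 \le i \le r$, let
\[
  q(t) = \frac{m}{d \, (t + m)} , \qquad
  \psi_i(t) = \frac{\delta}{d \, w_i} \,
  \phi\!\left( \frac{t - a_i - w_i}{w_i} \right) , \qquad
  f_\theta = q + \sum_{i = 1}^r \theta_i \psi_i .
\]
The bump $\psi_i$ vanishes outside the interior of $J_i$. We check
that Lemma~\ref{lem:assouad} applies to the restrictions of these
functions to $[k]$.

First, $q$ sums to $1$ by the definition of $d$, and each $\psi_i$
sums to $0$ because $\phi$ is odd. For $t \in J_i$ and
$0 \le j \le \ell$, Lemma~\ref{lem:bins}(a) and
$\delta \le \gamma m^{-\ell}$ give
\[
  (-1)^j q^{(j)}(t) = \frac{j! \, m}{d \, (t + m)^{j + 1}}
  \ge \frac{m^{-\ell}}{4^{\ell + 1} d \, w_i^{j + 1}}
  \ge \frac{2 \delta M}{d \, w_i^{j + 1}} \ge 2 |\psi_i^{(j)}(t)| .
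\]
Thus $f_\theta \ge q/2 > 0$ and $(-1)^j f_\theta^{(j)} \ge 0$ on
$[1/2, \infty)$. Since $D^j f_\theta(x)$ is the average of
$(-1)^j f_\theta^{(j)}(x + u_1 + \dots + u_j)$ over $u \in [0, 1]^j$,
we conclude that $f_\theta \in \sF_{k, \ell}$.

Next, let $\theta$ and $\theta'$ differ only in coordinate $i$. The
two densities agree outside $I_i$. On $I_i$, they differ by at most
$2\delta/(d \, w_i)$, and $f_{\theta'} \ge q/2 \ge 1/(8 d \, w_i)$.
Since $\delta \le \gamma \sqrt{d/n}$,
\[
  \chi^2(f_\theta, f_{\theta'})
  \le 2 w_i \left( \frac{2 \delta}{d \, w_i} \right)^2 8 d \, w_i
  = \frac{64 \delta^2}{d} \le \frac{1}{16 n} .
\]

Finally, on $I_i$ the argument of $\phi$ takes the values
$\pm (s - 1/2)/w_i$ for $1 \le s \le w_i$. At least
$\max\{1, \lfloor w_i/2 \rfloor\} \ge w_i/3$ of these lie in
$[1/4, 3/4]$, and as many lie in $[-3/4, -1/4]$. So
$\|\psi_i\|_1 \ge 2\delta/(3d)$, and Lemmas~\ref{lem:assouad}
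and~\ref{lem:bins}(b) yield
\[
  \sR_n(\sF_{k, \ell}) \ge \frac{r \delta}{6 d} \ge \frac{\delta}{24}
  = \frac{\gamma}{24} \min\bigl\{m^{-\ell}, \sqrt{d/n}\bigr\} .
\]
With $m$ as in Lemma~\ref{lem:balance}, the right side is at least a
constant times $\rho_{\ell, \alpha}(n, k)$. \qed

\end{document}
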